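\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\inner}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZHC}{Z_{\mathrm{HC}}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\RP}{\mathbf{RP}}

\title{Approximating the planar hard-core model via Euler's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Guo and Zhang that, at small constant fugacity, the hard-core partition function of planar graphs has a fully polynomial-time randomised approximation scheme (FPRAS).
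  The proof analyses single-site Glauber dynamics directly, and uses planarity only to count edges.
  It extends the range of the fugacity from $\lambda<1/1443$ to $\lambda<1/11$.
  With one more inequality, it also gives their FPRAS for anti-ferromagnetic 2-spin systems.
\end{abstract}

\maketitle

\section{Introduction}

The hard-core model is a spin system whose configurations are the independent sets of a graph $G=(V,E)$.
Write $\mathcal I(G)$ for the family of these sets.
At fugacity $\lambda>0$, the partition function and the Gibbs distribution are
\begin{align*}
  \ZHC(G,\lambda):=\sum_{I\in\mathcal I(G)}\lambda^{\abs{I}},
  \qquad
  \mu(I):=\frac{\lambda^{\abs{I}}}{\ZHC(G,\lambda)}.
\end{align*}
On graphs of maximum degree $\Delta$, one can approximate $\ZHC$ efficiently below a threshold $\lambda_c(\Delta)\approx e/\Delta$ \cite{Wei06}, and one cannot do so above it unless $\NP=\RP$ \cite{SS14}.

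This threshold tends to zero as the degrees grow.
Guo and Zhang \cite[Theorem 1]{GZ26} discovered that on planar graphs a small constant fugacity is tractable whatever the degrees are: they gave an FPRAS for every $\lambda<1/1443$.
We give a simpler proof of their theorem, which also yields a better constant.

\begin{theorem}\label{thm:HC}
  Fix $0<\lambda<1/11$.
  Given an $n$-vertex planar graph $G$ and $\eps>0$, a randomised algorithm can compute, in time polynomial in $n$ and $1/\eps$, a number $\widetilde Z$ that satisfies $e^{-\eps}\le\widetilde Z/\ZHC(G,\lambda)\le e^{\eps}$ with probability at least $3/4$.
\end{theorem}

Some restriction on $\lambda$ is needed, as the planar problem is hard for $\lambda>312$ \cite{GJM15}.
Before \cite{GZ26}, Glauber dynamics on planar graphs was known to mix rapidly for $\lambda=O(1/\sqrt\Delta)$ \cite{Hay06}.
The least-eigenvalue criterion of \cite{CCCYZ25,GJM+26} stops at the same order, because the star $K_{1,\Delta}$ has $-\sqrt\Delta$ as an adjacency eigenvalue.

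The argument adapts to 2-spin systems.
For $I\subseteq V$, let $e(I)$ be the number of edges inside $I$, and let
\begin{align*}
  Z_{(\beta,\gamma,\lambda)}(G):=\sum_{I\subseteq V}\beta^{e(V\setminus I)}\gamma^{e(I)}\lambda^{\abs{I}},
\end{align*}
where $0^0=1$.
The next result is the algorithmic half of \cite[Theorem 3]{GZ26}, with $1/15$ in place of $1/1443$.
We do not revisit the hardness results of that paper.

\begin{theorem}\label{thm:2-spin}
  Fix $\beta\ge1$, $0\le\gamma\le\beta$ and $0<\lambda\le 1/15$.
  Then $Z_{(\beta,\gamma,\lambda)}$ has an FPRAS on planar graphs.
\end{theorem}

\subsection{Technical overview}

The proof in \cite{GZ26} starts from a star colouring with $20$ colours \cite{ACKKR04}, which in turn rests on the four colour theorem and on Borodin's acyclic $5$-colouring theorem.
It then analyses block dynamics on the colour classes.
This takes a local-to-global theorem for maximal correlation, the tensorisation of maximal correlation, and a calculation on stars under pinnings.
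Chen and Liu \cite{CL26b} independently gave a streamlined proof of the local-to-global step, but using it leaves the other steps in place.
We know of no other route to the planar theorem in the literature.

Our proof has no colourings, blocks or maximal correlations.
What it shares with \cite{GZ26,CL26b} is the Bochner method \cite{BCDP06,KKO13,GJM+26}: write the Laplacian of the chain as a sum of projections $L_v$, and bound the spectral gap by expanding
\begin{align*}
  \Big\lVert\sum_{v}L_vf\Big\rVert^2=\sum_{u,v}\inner{L_uf,L_vf}.
\end{align*}
Only edges contribute negative terms.
If these are charged to the diagonal one at a time, then vertices of high degree are overcharged.
We instead orient the edges so that all out-degrees are at most $3$, and apply Cauchy--Schwarz once to all the negative terms entering a vertex.
This produces terms of the \emph{same} double sum, each at most three times.
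Hence the negative terms total at most $2\sqrt{3\lambda/(1+\lambda)}$ times the positive ones, and the spectral gap follows.

Several ingredients have precedents.
The factor $\sqrt{\lambda/(1+\lambda)}$ in Lemma~\ref{lem:local} is the counterpart of the correlation bound for stars in \cite{GZ26}.
Comparing squares of local sums of projections with the square of the full sum goes back to Knabe \cite{Kna88}, and Chen and Liu \cite{CL26a} group the terms by stars on graphs of girth at least five.
Hayes \cite{Hay06} used orientations of small out-degree to bound adjacency eigenvalues.
The step that we believe to be new is the comparison of negative with positive terms in Lemma~\ref{lem:gap}.

\section{FPRAS for the planar hard-core model}

We bound the spectral gap in Section~\ref{sec:gap} and deduce Theorem~\ref{thm:HC} in Section~\ref{sec:algorithm}.
Section~\ref{sec:2-spin} is needed only for Theorem~\ref{thm:2-spin}.

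\subsection{Preliminaries on Glauber dynamics}

Let $G=(V,E)$ be a simple graph with $n\ge1$ vertices.
For real functions on the support of $\mu$, let $\inner{f,g}:=\Ex_\mu[fg]$ and $\norm{f}^2:=\inner{f,f}$.
We abbreviate $I\cup\{v\}$ to $I+v$ and $I\setminus\{v\}$ to $I-v$.

Let $P_vf:=\Ex_\mu[f\mid I-v]$ be the operator that resamples the spin at $v$, and let $L_v:=\Id-P_v$.
Both are orthogonal projections.
Glauber dynamics is the Markov chain $P:=\frac1n\sum_{v}P_v$.
Being an average of orthogonal projections, it is reversible and has no negative eigenvalues.
It is irreducible because every state communicates with $\emptyset$.
Its spectral gap $\gap(P)$ is the least positive eigenvalue of $\Id-P=\frac1n\sum_vL_v$.
For any such chain, the total variation distance after $t$ steps from $\emptyset$ satisfies \cite[Proposition 3]{DS91}
\begin{align}\label{eq:mixing}
  \mathrm{D}_{\mathrm{TV}}\big(P^t(\emptyset,\cdot),\mu\big)\le\mu(\emptyset)^{-1/2}\,e^{-t\cdot\gap(P)}.
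\end{align}

\subsection{Bounding the spectral gap by an orientation}\label{sec:gap}

Let $p:=\lambda/(1+\lambda)$.
We use two properties of the hard-core model.

\begin{lemma}\label{lem:local}
  Let $f:\mathcal I(G)\to\mathbb R$ and $v\in V$.
  \begin{enumerate}
    \item[(a)] If $u$ is not adjacent to $v$, then $\inner{L_uf,L_vf}\ge0$.
    \item[(b)] If $h=\sum_{u\in S}L_uf$ for a set $S$ of neighbours of $v$, then $\abs{\inner{L_vf,h}}\le\sqrt p\,\norm{L_vf}\,\norm{h}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) An update looks only at neighbouring spins, so $P_u$ and $P_v$ commute.
  Thus $L_u$ and $L_v$ are commuting orthogonal projections, and $\inner{L_uf,L_vf}=\norm{L_uL_vf}^2$.

  (b) If $v\in I$, then updating a neighbour of $v$ cannot change $I$, so $h(I)=0$.
  By Cauchy--Schwarz, it is enough to show that the sets avoiding $v$ contribute a fraction $p$ of $\norm{L_vf}^2$.
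  The function $L_vf$ vanishes on the sets that contain a neighbour of $v$.
  The other independent sets form pairs $\{J,J+v\}$ with $\mu(J+v)=\lambda\mu(J)$.
  On each pair $L_vf$ has mean zero, so $L_vf(J)=-\lambda\,L_vf(J+v)$.
  The contributions of $J$ and $J+v$ to $\norm{L_vf}^2$ are therefore in the ratio $\lambda^2:\lambda$, which is $p:(1-p)$.
\end{proof}

\begin{lemma}\label{lem:gap}
  If $G$ has an orientation in which every out-degree is at most $d$, then
  \begin{align*}
    \gap(P)\ge\frac{1-2\sqrt{dp}}{n}.
  \end{align*}
\end{lemma}

\begin{proof}
  We may assume that $2\sqrt{dp}<1$.
  Let $\kappa:=n\cdot\gap(P)>0$, and take $f$ with $\norm f=1$ and $\sum_vL_vf=\kappa f$.
  Let $g_{uv}:=\inner{L_uf,L_vf}$ and, summing over all ordered pairs including the diagonal, let
  \begin{align*}
    A:=\sum_{u,v}\max\{g_{uv},0\},\qquad B:=\sum_{u,v}\max\{-g_{uv},0\}.
  \end{align*}
  Since $g_{vv}=\inner{f,L_vf}$, we have
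  \begin{align}\label{eq:AB}
    A-B=\kappa^2\qquad\text{and}\qquad A\ge\sum_vg_{vv}=\kappa.
  \end{align}

  For each $v$, let $S_v:=\{u: u\to v\text{ and }g_{uv}<0\}$ and $h_v:=\sum_{u\in S_v}L_uf$.
  Every vertex lies in at most $d$ of the sets $S_v$, and hence so does every pair of vertices.
  Thus,
  \begin{align}\label{eq:overlap}
    \sum_v\norm{h_v}^2=\sum_v\sum_{u,w\in S_v}g_{uw}\le dA.
  \end{align}
  By Lemma~\ref{lem:local}(a), $g_{uv}$ can be negative only if $uv$ is an edge.
  Each such edge is counted twice in $B$.
  Grouping these edges by their heads, and then using Lemma~\ref{lem:local}(b), Cauchy--Schwarz, \eqref{eq:AB} and \eqref{eq:overlap}, we get
  \begin{align}\label{eq:negative}
    B=-2\sum_v\inner{L_vf,h_v}
    \le2\sqrt p\,\Big(\sum_vg_{vv}\Big)^{1/2}\Big(\sum_v\norm{h_v}^2\Big)^{1/2}
    \le2\sqrt{dp}\,A.
  \end{align}
  Therefore $\kappa^2=A-B\ge(1-2\sqrt{dp})A\ge(1-2\sqrt{dp})\kappa$.
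  Dividing by $\kappa$ proves the lemma.
\end{proof}

\subsection{The counting algorithm}\label{sec:algorithm}

Two classical steps remain, namely orienting a sparse graph \cite{Hak65} and reducing counting to sampling \cite{JVV86}.
We include both arguments.

\begin{proof}[Proof of Theorem~\ref{thm:HC}]
  By Euler's formula, any set $F$ of edges of a planar graph touches at least $\abs F/3$ vertices.
  Hall's theorem, applied with three copies of each vertex, then assigns every edge to one of its endpoints so that no vertex receives more than three edges.
  Orient each edge away from that endpoint.
  Lemma~\ref{lem:gap} gives
  \begin{align}\label{eq:planar-gap}
    \gap(P)\ge\frac\delta n,\qquad\text{where }\delta:=1-2\sqrt{\frac{3\lambda}{1+\lambda}},
  \end{align}
  and $\delta>0$ because $\lambda<1/11$.
  As $\mu(\emptyset)\ge2^{-n}$, the bound \eqref{eq:mixing} shows that $O(\delta^{-1}n(n+\log\eta^{-1}))$ steps of Glauber dynamics produce a sample within total variation distance $\eta$ of $\mu$.

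  To count, we may assume that $\eps\le1$.
  Let $V=\{v_1,\ldots,v_n\}$, and let $\mu_i$ be $\mu$ conditioned on $v_{i+1},\ldots,v_n\notin I$.
  This is the Gibbs distribution of the planar graph induced by $v_1,\ldots,v_i$, so the sampler applies to it.
  We have
  \begin{align*}
    \frac1{\ZHC(G,\lambda)}=\mu(\emptyset)=\prod_{i=1}^nq_i,
    \qquad\text{where }q_i:=\mu_i(v_i\notin I)\ge\frac1{1+\lambda}\ge\frac12.
  \end{align*}
  Estimate each $q_i$ by its empirical frequency in $m:=\lceil64n/\eps^2\rceil$ independent samples from $\mu_i$.
  Let $Y$ be the product of the estimates, and output $\widetilde Z:=1/Y$ (or anything, if $Y=0$).
  With exact samples, $Y/\mu(\emptyset)$ has mean $1$ and variance at most $(1+1/m)^n-1\le\eps^2/32$.
  By Chebyshev's inequality, it lies in $[1-\eps/2,1+\eps/2]\subseteq[e^{-\eps},e^\eps]$ with probability at least $7/8$.
  Using approximate samples with $\eta=1/(8nm)$ lowers this probability by at most $1/8$.
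\end{proof}

\begin{remark}
  By \eqref{eq:planar-gap}, $\gap(P)\ge1/(2n)$ on planar graphs whenever $\lambda\le1/47$.
  In \cite{GZ26} this gap is obtained for $\lambda\le1/1443$, through a further comparison with block dynamics.
\end{remark}

\begin{remark}
  Fix an integer $d\ge1$, and consider the graphs in which, for all $k$, every $k$ vertices span at most $dk$ edges.
  The same proof gives an FPRAS on this class for $\lambda<1/(4d-1)$.
  The class contains all graphs of maximum degree $2d$, so by \cite{SS14} the order $1/d$ is best possible unless $\NP=\RP$.
\end{remark}

\subsection{Extension to 2-spin systems}\label{sec:2-spin}

With soft constraints, $h_v$ need not vanish on the sets containing $v$.
After rescaling $L_v$ to the birth-and-death rates used in \cite{KKO13,GJM+26}, we can bound the contribution of these sets by completing a square.

\begin{proof}[Proof of Theorem~\ref{thm:2-spin}]
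  If $\gamma>1$, then the system is ferromagnetic, and as in \cite{GZ26} we appeal to a known algorithm: for $\beta\ge\gamma>1$ and $\lambda\le1$, there is an FPRAS on all graphs \cite{JS93,GJP03}.

  Now let $\gamma\le1\le\beta$.
  We allow each vertex its own field $0<\lambda_v\le\lambda$, and define $\mu$, $L_v$ and $P$ for this system.
  Functions are extended by zero outside the support of $\mu$.
  Let $r_v(I):=\lambda_v\beta^{-a}\gamma^b\le\lambda$, where $v$ has $a$ neighbours outside $I$ and $b$ neighbours in $I$, so that $\mu(I+v)=r_v(I)\mu(I-v)$.
  Let $x_v$ be the indicator of $v\in I$, let $D_vf(I):=f(I+v)-f(I-v)$, and define
  \begin{align*}
    K_vf:=(1+r_v)L_vf=x_vD_vf-(1-x_v)r_vD_vf.
  \end{align*}
  Summing over the pairs $\{J,J+v\}$ gives, for all functions $\varphi$ and $f$,
  \begin{align}\label{eq:parts}
    \inner{\varphi,K_vf}=\Ex_\mu[x_v\,D_v\varphi\,D_vf].
  \end{align}
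  In particular, $K_v$ is self-adjoint and positive semidefinite.
  Since $r_v$ depends only on the neighbours of $v$, we have $L_v\preceq K_v\preceq(1+\lambda)L_v$, and $K_u$ commutes with $K_v$ when $u$ and $v$ are not adjacent.
  For such pairs, $g_{uv}:=\inner{K_uf,K_vf}\ge0$.

  Next, $g_{vv}\ge\Ex_\mu[x_v(D_vf)^2]=\inner{f,K_vf}$, and hence
  \begin{align}\label{eq:vacant}
    \norm{(1-x_v)K_vf}^2=\Ex_\mu[x_vr_v(D_vf)^2]\le\lambda g_{vv}.
  \end{align}
  For $u\ne v$, we apply \eqref{eq:parts} at $u$, followed by $(s-t)s\ge-t^2/4$ and $\mu(I)\le\lambda\mu(I-v)$ for $v\in I$:
  \begin{align}
    \inner{x_vK_vf,K_uf}
    &=\sum_{I\ni u,v}\mu(I)\big(D_uf(I)-D_uf(I-v)\big)D_uf(I)\nonumber\\
    &\ge-\frac\lambda4\sum_{I\ni u,v}\mu(I-v)\big(D_uf(I-v)\big)^2
    \ge-\frac\lambda4\,\Ex_\mu[x_u(D_uf)^2]
    \ge-\frac\lambda4\,g_{uu}.\label{eq:occupied}
  \end{align}

  Let $\kappa$ be the least positive eigenvalue of $\sum_vK_v$, and let $f$ be a unit eigenfunction for it.
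  Orient $G$ with out-degrees at most $3$, and define $A$, $B$, $S_v$ and $h_v$ as in Lemma~\ref{lem:gap}, with $K_v$ in place of $L_v$.
  Then $A-B=\kappa^2$ and $A\ge\sum_vg_{vv}\ge\kappa$, and \eqref{eq:overlap} holds with $d=3$.
  By \eqref{eq:vacant} and \eqref{eq:occupied}, the estimate \eqref{eq:negative} becomes
  \begin{align*}
    B=-2\sum_v\inner{(1-x_v)K_vf,h_v}-2\sum_v\sum_{u\in S_v}\inner{x_vK_vf,K_uf}
    \le2\sqrt{3\lambda}\,A+\frac{3\lambda}2A.
  \end{align*}
  For $\lambda\le1/15$, this gives $\kappa\ge9/10-2/\sqrt5>0$, so $\gap(P)\ge\kappa/((1+\lambda)n)=\Omega(1/n)$.

  Finally, conditioning on $v\notin I$ deletes $v$ and divides the fields of its neighbours by $\beta$, which keeps all fields at most $\lambda$.
  The bounds $q_i\ge1/2$ and $\mu(\emptyset)\ge2^{-n}$ still hold, because $r_v\le1$.
  The algorithm of Section~\ref{sec:algorithm} therefore approximates $1/\mu(\emptyset)=\beta^{-\abs E}Z_{(\beta,\gamma,\lambda)}(G)$.
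\end{proof}

\end{document}
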